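\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title[The exact degree threshold for tight Hamiltonian cycles]{The exact vertex degree threshold for tight Hamiltonian cycles in triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $n$, every $3$-uniform hypergraph on $n$ vertices with minimum vertex degree greater than
$\binom{n-1}2-\lfloor\frac{n+1}3\rfloor\lfloor\frac{2n-5}3\rfloor$
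contains a tight Hamiltonian cycle. This bound is best possible for each such $n$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices, and this is sharp. The search for analogues in hypergraphs goes back to Katona and Kierstead~\cite{KK}. In this paper we determine, for all large~$n$, the minimum vertex degree that forces a tight Hamiltonian cycle in a $3$-uniform hypergraph.

A \emph{$3$-graph} $H$ is a family of triples, called \emph{edges}, on a finite vertex set $V$. We write $\deg(v)$ for the number of edges containing $v$ and $\delta(H)$ for the minimum of these numbers. The \emph{link} of $v$ is the graph $H(v)=\{xy\colon vxy\in H\}$ on $V$, and $N(u,v)=\{x\colon uvx\in H\}$ is the set of \emph{neighbours} of the pair $uv$. A \emph{tight path} is a sequence of distinct vertices in which any three consecutive ones form an edge. Its first two and its last two vertices are its \emph{endpairs}. A \emph{tight cycle} is defined in the same way from a cyclic sequence. A path or cycle is \emph{Hamiltonian} if it contains all vertices.

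One may impose a lower bound on the degrees of vertices or of pairs, and one may ask for a tight cycle or for a loose one, in which consecutive edges share a single vertex. Three of these four problems have been solved exactly for large $n$: pair degree and tight cycles by R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, pair degree and loose cycles by Czygrinow and Molla~\cite{CzM}, and vertex degree and loose cycles by Han and Zhao~\cite{HZloose}. We consider the fourth.

\begin{defin}
Let $h(n)$ be the least integer $h$ such that every $n$-vertex $3$-graph $H$ with $\delta(H)\ge h$ contains a tight Hamiltonian cycle.
\end{defin}

Glebov, Person, and Weps~\cite{GPW} showed that $h(n)/\binom{n-1}2$ is bounded away from $1$. R\"odl and Ruci\'nski~\cite{RR} bounded this ratio by about $0.92$. R\"odl, Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRSS} lowered the bound to $0.8$ and conjectured that the ratio tends to $5/9$. Cooley and Mycroft~\cite{CM} found almost spanning tight cycles at that density, and Reiher, R\"odl, Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRRSS} proved the conjecture:
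\[
h(n)=\Bigl(\frac59+o(1)\Bigr)\binom{n-1}2 .
\]
Asymptotic results for higher uniformities followed in~\cite{PRRS,LS22,LSV,LWZZ}. Recently Liu~\cite{Liu} found the exact threshold for a different parameter, the least spectral radius of a link. As shown there, that condition and the vertex degree condition do not imply each other. To our knowledge, the error term in the formula above has not been removed. We prove the following.

\begin{theorem}\label{main}
There exists $n_0$ such that for all $n\ge n_0$
\[
h(n)=\binom{n-1}2-\Bigl\lfloor\frac{n+1}3\Bigr\rfloor\Bigl\lfloor\frac{2n-5}3\Bigr\rfloor+1 .
\]
\end{theorem}

Thus $18h(n)$ equals $5n^2-15n+36$, $5n^2-13n+26$, or $5n^2-17n+50$ according as $n\equiv0$, $1$, or $2\pmod 3$.

Given a partition $V=X\cup Y$, an \emph{$XXY$-triple} has two vertices in $X$ and one in $Y$, and $e(XXY)$ is the number of edges of this kind. Other kinds of triples and pairs are named in the same way. The constant $5/9$ is attained by three constructions, all listed in~\cite{RRSS}:
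\begin{enumerate}[label=(\Roman*)]
\item $|X|$ is just above $n/3$, and all triples except the $XXY$-triples are edges;
\item $|X|$ is about $2n/3$, and all triples except the $XXY$-triples are edges;
\item $|X|$ is just below $n/3$, and all triples except the $YYY$-triples are edges.
\end{enumerate}
The lower bound in Theorem~\ref{main} comes from adding a vertex of full degree to the first of them. Such a vertex also occurs in the pair degree example of~\cite{KK} and in a variant of (II) in~\cite{Liu}. For an integer $N$ put $b=\lceil N/3\rceil$ and
\begin{equation}\label{g}
g(N)=\binom b2+\binom{N-1-b}2=\binom{N-1}2-b(N-1-b).
\end{equation}
In this notation Theorem~\ref{main} says that $h(n)=g(n-1)+n-1$.

Let $G$ be construction (I) on $N$ vertices with $|X|=b+1$. The vertices of $X$ have degree $g(N)$, and for large $N$ those of $Y$ have larger degree. An $XXX$-edge shares a pair only with $XXX$-edges. So in a tight path that meets $Y$, any three consecutive vertices include at most one from $X$, and the path contains at most $b$ vertices of $X$. Hence $G$ has no tight Hamiltonian path. Now take $N=n-1$, and add a new vertex together with all triples containing it. The resulting $3$-graph has minimum degree $g(n-1)+n-2$ and no tight Hamiltonian cycle. This proves the lower bound.

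Adding such a vertex to an arbitrary $3$-graph and applying Theorem~\ref{main} settles the problem for paths as well.

\begin{cor}
For large $N$, every $N$-vertex $3$-graph $G$ with $\delta(G)>g(N)$ contains a tight Hamiltonian path, and this bound is best possible.
\end{cor}

Our proof gives no useful value of $n_0$, and we do not know whether the formula holds for all $n\ge4$. We also leave open the exact $(k-2)$-degree threshold in $k$-uniform hypergraphs for $k\ge4$, whose asymptotic value is again $5/9$ by~\cite{PRRS,LS22}.

\section{Outline of proof and preliminaries}

\subsection{Outline}
From now on, all paths and cycles in $3$-graphs are tight. We first say what it means to resemble one of the three constructions.

\begin{defin}
A partition $(X,Y)$ of the vertex set of an $n$-vertex $3$-graph is \emph{$\eps$-extremal}
\begin{itemize}
\item \emph{of type I} if $\bigl||X|-n/3\bigr|\le\eps n$ and $e(XXY)\le\eps n^3$,
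\item \emph{of type II} if $\bigl||X|-2n/3\bigr|\le\eps n$ and $e(XXY)\le\eps n^3$,
\item \emph{of type III} if $\bigl||X|-n/3\bigr|\le\eps n$ and $e(YYY)\le\eps n^3$.
\end{itemize}
The $XYY$-triples are \emph{expected} in all three types, and the $XXX$-triples are expected in types I and II. An expected triple that is not an edge is \emph{missing}.
\end{defin}

The proof of the upper bound has four steps.
\begin{enumerate}
\item By the Stability Lemma, a counterexample has an extremal partition.
\item The Cleaning Lemma adjusts this partition so that every vertex can play the role of its class.
\item The Completion Lemma reduces the problem to finding short paths. They either correct the sizes of the classes, or they are two bridges between the $XXX$-edges and the remaining edges.
\item The Gate Lemma describes $3$-graphs without two disjoint bridges. An exact count of degrees then gives a contradiction in each type.
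\end{enumerate}

Step (1) rests on a theorem of Lang and Sanhueza-Matamala~\cite{LS}. To verify its hypotheses we prove stability versions of the arguments on link components from~\cite{CM,RRRSS,LS22,LS}. Liu~\cite{Liu} uses the same general plan for the spectral problem: a reduction through~\cite{LS} to three extremal configurations, followed by a common completion step. Joining two almost separate parts by bridges is familiar from the pair degree problem~\cite{RRS}. The main new part of our proof is the exact count in Section~\ref{final}.

\subsection{Preliminaries}
Constants implied by $O(\cdot)$ are absolute. Call two edges adjacent if they share a pair. The connected classes of this relation are the \emph{tight components}. A \emph{perfect fractional matching} gives nonnegative weights to the edges so that the weights at each vertex sum to $1$. A \emph{closed walk} is a cyclic sequence of vertices, with repetitions allowed, in which any three consecutive ones form an edge. Its \emph{order} is the length of the sequence.

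The next result is the case $k=t=3$, with clusters of size one, of \cite[Theorem~3.5]{LS}.

\begin{theorem}[Lang and Sanhueza-Matamala]\label{frame}
For every $s\ge7$ the following holds for large $n$. Let $\cP$ be a family of $s$-vertex $3$-graphs, and suppose that each $G\in\cP$ is assigned a subgraph $F(G)$ such that
\begin{enumerate}[label=\upshape(F\arabic*)]
\item $F(G)$ is a tight component of $G$ covering all vertices,
\item $F(G)$ has a perfect fractional matching,
\item $F(G)$ contains a closed walk of order $1$ modulo $3$,
\item $F(G)\cup F(G')$ is tightly connected whenever $G,G'\in\cP$ arise from the same $(s+1)$-vertex $3$-graph by deleting distinct vertices.
\end{enumerate}
Let $H$ be an $n$-vertex $3$-graph in which every set of six vertices lies in at least $(1-s^{-2})\binom{n-6}{s-6}$ sets $S$ of size $s$ with $H[S]\in\cP$. Then $H$ has a Hamiltonian cycle.
\end{theorem}

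We also use a standard form of the lopsided local lemma (see~\cite{ES,LuSz}).

\begin{lemma}\label{LLL}
Let $\sim$ be a symmetric and reflexive relation on a finite family of events. Suppose that $\PP(A\cap E)\le\PP(A)\PP(E)$ whenever $A$ is in the family and $E$ is an intersection of complements of events $B\not\sim A$. If $\sum_{B\sim A}\PP(B)\le1/4$ for every $A$, then with positive probability none of the events occurs.
\end{lemma}

We close this section with two simple observations.

\begin{claim}\label{inter}
Let $\mathcal B$ be a nonempty family of pairwise intersecting triples with no common vertex. Then there are at most nine pairs, covering at most twelve vertices, such that every member of $\mathcal B$ contains one of them.
\end{claim}

\begin{proof}
Fix $e\in\mathcal B$, and for each $u\in e$ choose $e_u\in\mathcal B$ avoiding $u$. Take the pairs $uu'$ with $u\in e$ and $u'\in e_u$.
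\end{proof}

\begin{claim}\label{basic}
Let $H$ have $n\ge1/\eps$ vertices, $\delta(H)\ge(5/9-\eps)n^2/2$, and an $\eps$-extremal partition $(X,Y)$. Then
\begin{enumerate}[label=\upshape(\alph*)]
\item only $O(\eps n^3)$ triples are missing;
\item $e(YYY)\ge(1/162-O(\eps))n^3$ in types I and II, and $e(XXY)\ge(1/27-O(\eps))n^3$ in type III;
\item for some pair $uv$, the partition $(N(u,v),V\setminus N(u,v))$ is $O(\eps)$-extremal.
\end{enumerate}
\end{claim}

\begin{proof}
In types I and II, each $x\in X$ lies in $(5/9+O(\eps))n^2/2$ expected triples, so summing the degrees over $X$ gives (a). Each $y\in Y$ lies in $(4/9+O(\eps))n^2/2$ triples of the kind $XYY$, so summing over $Y$ gives (b). In type III, each $y\in Y$ lies in $(5/9+O(\eps))n^2/2$ triples meeting $X$. Summing over $Y$ shows that all but $O(\eps n^3)$ of the $XXY$- and $XYY$-triples are edges, which gives (a) and (b).

It follows that $|N(u,v)\triangle X|$ has average $O(\eps n)$ over the $XX$-pairs in types I and II, and over the $YY$-pairs in type III. This gives (c).
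\end{proof}

\section{The main lemmas}

\subsection{The Stability Lemma}

\begin{lemma}[Stability Lemma]\label{stab}
For every $\eps>0$ there is $\xi>0$ such that, for large $n$, every $n$-vertex $3$-graph $H$ with $\delta(H)\ge(5/9-\xi)n^2/2$ has a Hamiltonian cycle or an $\eps$-extremal partition.
\end{lemma}

We prepare the proof with three claims. They concern a sequence of $3$-graphs $G$ on $s\to\infty$ vertices with $\delta(G)\ge(5/9-o(1))s^2/2$, and all error terms are uniform over the vertices. The \emph{density} of a graph with $m$ edges is $2m/s^2$.

For a vertex $v$, let $C_v$ be a component of the link $G(v)$ with the most vertices. Let $A_v$ be its vertex set and write $|A_v|=(1-b_v)s$. If $b_v>1/2$, then $G(v)$ has density at most $1/2$, which is impossible. So $b_v\le1/2$ and $(1-b_v)^2+b_v^2\ge5/9-o(1)$. Consequently
\begin{equation}\label{comp}
b_v\le\tfrac13+o(1),\qquad\text{and $C_v$ has density at least }\ \tfrac59-b_v^2-o(1)\ge\tfrac49-o(1).
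\end{equation}
All edges $vxy$ with $xy\in C_v$ lie in one tight component of $G$, which we call $F_v$.

\begin{claim}\label{conn}
If the components $F_v$ are not all equal, then $G$ has an $o(1)$-extremal partition of type II.
\end{claim}

\begin{proof}
Let $F_u\ne F_v$ and $b_u\ge b_v$. Then $C_u$ and $C_v$ share no edge. The pairs inside $A_u$ or inside $A_v$ have density at most
\[
(1-b_u)^2+(1-b_v)^2-(1-b_u-b_v)^2+o(1)=1-2b_ub_v+o(1).
\]
By \eqref{comp} we get $10/9-b_u^2-b_v^2\le1-2b_ub_v+o(1)$, that is, $(b_u-b_v)^2\ge1/9-o(1)$. Hence $b_u=1/3+o(1)$ and $b_v=o(1)$. Put $X=A_u$ and $Y=V(G)\setminus X$. Up to $o(s^2)$ pairs, $G(u)$ consists of the $XX$- and $YY$-pairs, and so $G(v)$ consists of the $XY$- and $YY$-pairs.

Every vertex $z$ has $F_z\ne F_v$ or $F_z\ne F_u$. Applying the last paragraph to $z,v$ or to $z,u$, we see that $G(z)$ agrees up to $o(s^2)$ pairs with $G(u)$ or with $G(v)$. Let $P$ and $Q$ be the sets of vertices of these two kinds. Consider the triples in
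\[
(Q\cap X)\times(Q\cap Y)\times X\qquad\text{and}\qquad(Q\cap X)\times(P\cap Y)\times Y.
\]
By the links of their first vertices, all but $o(s^3)$ of them are edges. By the links of their second vertices, only $o(s^3)$ are. Thus $|Q\cap X|=o(s)$, and therefore $e(XXY)=o(s^3)$.
\end{proof}

In the next two claims we assume that all $F_v$ are equal to one component $F$. The choice of a vertex of least weight below is standard (see~\cite{AFHRRS}), and the same rounding is used in~\cite{Liu}.

\begin{claim}\label{space}
If $F$ has no perfect fractional matching, then $G$ has an $o(1)$-extremal partition of type I or III.
\end{claim}

\begin{proof}
We begin with an observation. Let $z$ be a vertex, and let $\phi\colon V(G)\to\{0,\frac12,1\}$ satisfy $\phi(x)+\phi(y)\ge1$ for all $xy\in C_z$ and $\sum\phi\le(1/3+o(1))s$. Suppose that $\phi$ equals $1$ on $ps$ vertices of $A_z$ and $\frac12$ on $qs$ vertices of $A_z$. With $b=b_z$, the density of $G(z)$ is at most
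\[
\Phi=b^2+2p(1-b)-p^2+q^2+o(1).
\]
The right-hand side increases with $q$, and for $q=2/3-2p$ its main term is $b^2-2pb+3p^2-2p/3+4/9$. This is strictly convex in each of $b,p\in[0,1/3]$. It equals $5/9$ at $(b,p)=(0,1/3)$ and $(1/3,0)$, and $4/9$ at the other two corners. By compactness,
\begin{equation}\label{two}
(b_z,p,q)=(0,\tfrac13,0)+o(1)\qquad\text{or}\qquad(b_z,p,q)=(\tfrac13,0,\tfrac23)+o(1).
\end{equation}
In particular $\sum\phi=(1/3+o(1))s$.

By Farkas' lemma there is $c\colon V(G)\to\mathbb R$ with negative total and with nonnegative sum on every edge of $F$. Let $c$ attain its minimum at $v$, and scale so that $c(v)=-1$. Then $f=\min\{(c+1)/3,1\}$ takes values in $[0,1]$, has sum at least $1$ on every edge of $F$, and satisfies $f(v)=0$ and $\sum f<s/3$.

For $0<\theta<1/2$, let $f_\theta$ be $0$ where $f<\theta$, $1$ where $f>1-\theta$, and $\frac12$ elsewhere. Then $f_\theta(x)+f_\theta(y)\ge1$ for all $xy\in C_v$, so $\sum f_\theta\ge(1/3-o(1))s$ by the observation. The average of $f_\theta$ over $\theta$ is $f$. Hence $\sum f_\theta=(1/3+o(1))s$ for all $\theta$ outside a set of measure $o(1)$. Fix $\theta=o(1)$ such that this holds for both $\theta$ and $2\theta$. The value of $b_v$ decides which alternative of \eqref{two} holds, so it is the same for $f_\theta$ and $f_{2\theta}$.

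In the first alternative let $Y=\{f<\theta\}$ and let $X$ be its complement. Then $|X|=(1/3+o(1))s$, and no edge of $F$ lies inside $Y$. For $z\in Y$ we may therefore apply \eqref{two} to the indicator function of $X$, and we get $b_z=o(1)$. The edges of $G(z)$ inside $Y$ avoid $A_z$, so there are only $o(s^2)$ of them. Thus $e(YYY)=o(s^3)$.

In the second alternative let $X=\{f<\theta\}$ and let $Y$ be its complement. Then $|X|=(1/3+o(1))s$, and $T=\{f>1-2\theta\}$ has size $o(s)$. For $z\in X$, every edge of $C_z$ with one end in $X$ has its other end in $T$. So only $o(s^2)$ edges of $C_z$ meet $X$, and by \eqref{comp} the set $A_z$ contains all but $o(s)$ vertices of $Y$. It follows that $G(z)$ has only $o(s^2)$ edges between $X$ and $Y$. Thus $e(XXY)=o(s^3)$.
\end{proof}

\begin{claim}\label{aper}
For large $s$, the component $F$ contains a closed walk of order $1$ modulo $3$.
\end{claim}

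\begin{proof}
By \eqref{comp} the graphs $C_v$ have more than $\binom s3$ edges in total. So there is an edge $uvx$ with $vx\in C_u$ and $ux\in C_v$. Also by \eqref{comp}, the density of $C_u$ exceeds $(1-b_u)^2/2$, so $C_u$ is not bipartite. Hence $C_u$ contains a walk $v,x,\dots,x,v$ with an even number of vertices. Insert $u$ before its first, third, fifth, \dots\ vertex. This gives a tight walk in $F$ that moves from the ordered edge $(u,v,x)$ to $(u,x,v)$ in a number of steps divisible by $3$. In the same way $C_v$ takes us from $(v,u,x)$ to $(v,x,u)$. A cyclic rotation of an ordered edge takes one step. The route
\[
(u,v,x)\to(u,x,v)\to(v,u,x)\to(v,x,u)\to(u,v,x)
\]
therefore takes $0+2+0+2\equiv1$ steps modulo $3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stab}]
Let $\cP$ be the family of $s$-vertex $3$-graphs $G$ with $\delta(G)\ge(5/9-2\xi)s^2/2$ in which no partition $(N(u,v),V(G)\setminus N(u,v))$ is $(\eps/2)$-extremal. Let $\xi$ be small enough and $s$ large enough. Then in every $G\in\cP$ all $F_v$ are equal to one component $F(G)$, this component satisfies (F1)--(F3), and $|A_v|>0.6s$ for all $v$. Indeed, a sequence of counterexamples with $\xi\to0$ and $s\to\infty$ would contradict Claims~\ref{conn}--\ref{aper} and Claim~\ref{basic}(c).

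To check (F4), take a common vertex $v$ of $G$ and $G'$. The two sets $A_v$ share a vertex~$x$, so $F(G)$ and $F(G')$ both have an edge containing $vx$.

Now suppose that $H$ has no $\eps$-extremal partition. Fix distinct vertices $v_1,\dots,v_6$, and choose $v_7,\dots,v_s$ independently and uniformly. For indices $i\ne j$, condition on $v_i$ and $v_j$, and put $X=N(v_i,v_j)$ and $Y=V\setminus X$. Consider the quantities
\[
\deg(v_i)/s^2,\qquad|X|/s,\qquad e(XXY)/s^3,\qquad e(YYY)/s^3
\]
evaluated in the sample, with multiplicities. Each has expectation within $O(1/s)$ of the corresponding quantity for $H$, normalised by $n$ instead of $s$. Each changes by $O(1/s)$ when one vertex is resampled. By the bounded differences inequality~\cite{McD} and a union bound over $i$ and $j$, all of them are within $\min\{\xi,\eps\}/4$ of their values in $H$, except with probability exponentially small in $s$.

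The sample has a repeated vertex with probability $O(s^2/n)$, and otherwise it is a uniform $s$-set containing $v_1,\dots,v_6$. So if $s$ is large and $n$ is large in terms of $s$, then such an $s$-set induces a member of $\cP$ with probability at least $1-s^{-2}$. Theorem~\ref{frame} yields a Hamiltonian cycle.
\end{proof}

\subsection{The Cleaning Lemma}
For the rest of the paper we fix constants
\[
1/n\ll\eps\ll\alpha\ll\eta\ll1,
\]
each sufficiently small in terms of those to its right. We also fix an $n$-vertex $3$-graph $H$ with $\delta(H)\ge(5/9-\eps)n^2/2$ that has an $\eps$-extremal partition.

\begin{lemma}[Cleaning Lemma]\label{clean}
There is a $\sqrt\eps$-extremal partition $(X,Y)$ of $H$ with the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item The link of every $x\in X$ has at least $\eta n^2/2$ edges inside $Y$. The link of every $y\in Y$ has at least $\eta n^2/2$ edges between $X$ and $Y$.
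\item In types I and II, every $x\in X$ lies in at most $2\eta n^2$ edges of the kind $XXY$ and in $O(\eta n^2)$ missing triples.
\item In type III, every $y\in Y$ lies in at most $2\eta n^2$ edges of the kind $YYY$ and in $O(\eta n^2)$ missing triples.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X_0,Y_0)$ be $\eps$-extremal. In types I and II, let $X$ consist of the vertices whose links have at most $\eta n^2$ edges between $X_0$ and $Y_0$. In type III, let $Y$ consist of the vertices whose links have at most $\eta n^2$ edges inside $Y_0$. A vertex that changes its class lies in more than $\eta n^2$ of the at most $\eps n^3$ edges of the rare kind, or in at least $n^2/5$ missing triples. By Claim~\ref{basic}(a), only $O(\eps n/\eta)$ vertices move.

Hence $(X,Y)$ is $\sqrt\eps$-extremal, and each count in a link changes by $O(\eps n^2/\eta)$. This gives the bounds $2\eta n^2$ in (b) and (c). It also gives (a) for $Y$ in types I and II, and for $X$ in type III. The bounds on missing triples follow from the minimum degree, as in Claim~\ref{basic}, and they imply the rest of (a).
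\end{proof}

Fix this partition. Note that $|X|,|Y|\ge0.33n$, and that at most $\alpha^2n^3/3$ triples are missing.

\begin{defin}
A vertex is \emph{typical} if it lies in at most $\alpha n^2$ missing triples, and \emph{tame} if it lies in at most $\sqrt\eta\,n^2$ missing triples. A pair is \emph{good} if both its vertices are typical and it lies in at most $\alpha n$ missing triples. For $A\in\{X,Y\}$, a pair is \emph{$A$-large} if it has at least $n/100$ neighbours in $A$. A set of at most $\sqrt\alpha\,n$ vertices is \emph{small}.
\end{defin}

All but at most $\alpha n$ vertices are typical, and all but at most $2\alpha n^2$ pairs are good. By Lemma~\ref{clean}, all vertices of $X$ are tame in types I and II, and all vertices of $Y$ are tame in type III.

\begin{claim}\label{ext}
Let $v$ be tame, and let $A,B\in\{X,Y\}$ be such that the triples $vab$ with $a\in A$ and $b\in B$ are expected.
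\begin{enumerate}[label=\upshape(\alph*)]
\item For all but $O(\sqrt\eta\,n)$ vertices $b\in B$, the pair $vb$ is $A$-large.
\item If $uv$ is $A$-large and $U$ is small, then there is a path $uvab$ with $a\in A\setminus U$, $b\in B\setminus U$, and $ab$ good.
\end{enumerate}
\end{claim}

\begin{proof}
If $vb$ is not $A$-large, then it lies in at least $0.3n$ missing triples. This gives (a). For (b), there are at least $n^2/400$ choices of $a\in N(u,v)\cap A$ and $b\in B$, and only $O(\sqrt\eta\,n^2)$ of them fail.
\end{proof}

\subsection{The Completion Lemma}

\begin{defin}
The \emph{weight} of a triple $e$ is $1-|e\cap X|$, and the weight of a path is the sum of the weights of its edges. A \emph{piece} is a path on at most eight vertices whose endpairs are good and are not $XX$-pairs. A \emph{bridge} is a path on at most seven vertices whose endpairs are good, with exactly one of them an $XX$-pair.
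\end{defin}

The $XYY$-triples have weight $0$, and the edges of a Hamiltonian cycle have total weight $n-3|X|$.

\begin{lemma}[Completion Lemma]\label{compl}
In each of the following situations $H$ has a Hamiltonian cycle.
\begin{enumerate}[label=\upshape(\alph*)]
\item The type is I or II, and there are two disjoint bridges.
\item The type is I, and some family of at most $\alpha n$ disjoint pieces has total weight at most $n-3|X|$.
\item The type is III, and some family of at most $\alpha n$ disjoint pieces has total weight at least $n-3|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cQ$ be the given family of paths. We first add $O(\alpha n)$ further disjoint pieces to $\cQ$, one at a time. The set $U$ of vertices used so far is always small.

Let $v$ be an uncovered vertex that is not typical. Take the edges of $H(v)$ inside $Y$ if $v\in X$, and those between $X$ and $Y$ if $v\in Y$. Discard the ones that meet $U$ or are not good. By Lemma~\ref{clean}(a) more than $n$ edges remain, so they contain a graph path $abcd$. Then $abvcd$ is a piece of weight $0$. In this way we cover all vertices that are not typical.

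By Claim~\ref{basic}(b), in types I and II there is always a $YYY$-edge outside $U$ whose three pairs are good. It is a piece of weight $1$. In type III there is likewise an edge $xyx'$ with $x,x'\in X$ and $y\in Y$ that is a piece of weight $-1$. We have $n-3|X|\le\alpha n$ in all types, and $n-3|X|\ge-\alpha n$ in type III. So by adding $O(\alpha n)$ such pieces we can make the total weight of $\cQ$ equal to $n-3|X|$ in (b) and (c). In (a) we can make it equal to $n-3|X|+2\ell+4$ for some integer $\ell\ge2$.

Next we decide which positions of the cycle will hold vertices of $X$. Turn each path of $\cQ$ into a word by replacing every vertex by the name of its class. In (a), join the two $XX$-ends by $\ell$ new letters $X$. This creates $\ell+2$ triples of weight $-2$. Now every word begins and ends with $YY$, $XY$, or $YX$, and each of these occurs in the periodic word $\dots XYYXYY\dots$. So we can join the words cyclically, using two to four new letters at each joint, in such a way that every new triple of consecutive letters has exactly one $X$.

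Suppose that the cyclic word has $x$ letters $X$ and $y$ letters $Y$. Summing the weights of its triples gives $y-2x=n-3|X|=|Y|-2|X|$. As $y=O(\alpha n)<|Y|$, we may insert $|X|-x=(|Y|-y)/2$ further periods at one joint. (If $\cQ$ is empty, we just take the periodic word.) The resulting cyclic word has exactly $|X|$ letters $X$ and $|Y|$ letters $Y$.

Put the paths of $\cQ$ in their places, and call the other vertices and positions \emph{free}. Assign the free vertices to the free positions by a uniformly random bijection that respects the classes. A \emph{window} is a set of three consecutive positions, $r\ge1$ of which are free. Every window receives an expected triple. If $r=1$, its other two positions hold a good pair. If $r=2$, its other position holds a typical vertex.

For each window, and each assignment of vertices to its free positions that produces a missing triple, consider the \emph{bad event} that this assignment occurs. Its probability is at most $(5/n)^r$. Write $A\sim B$ if the bad events $A$ and $B$ involve a common free position or a common free vertex.

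The correlation condition of Lemma~\ref{LLL} follows by the argument of Lu and Sz\'ekely~\cite{LuSz}. Let $A$ put $v_1,\dots,v_r$ on certain positions, and let $A'$ be any event that puts free vertices $v'_1,\dots,v'_r$ of the right classes on the same positions. Choose a class-preserving permutation $\pi$ with $\pi(v_i)=v_i'$ that fixes all vertices other than the $v_i$ and $v'_i$. Composition with $\pi$ maps $A$ injectively into $A'$. If the image of an outcome lies in some $B\not\sim A$, then $B$ involves none of the $v_i$ and $v'_i$, so the outcome itself lies in $B$. Hence $\PP(A\cap E)\le\PP(A'\cap E)$ for $E$ as in Lemma~\ref{LLL}. Averaging over $A'$ gives the condition.

Each window has $O(\alpha n^r)$ bad events, so those at a given position have total probability $O(\alpha)$. Now fix a free vertex $v$, which is typical. The windows with $r=3$ have $O(\alpha n^3)$ bad events involving $v$ in all. There are $O(\alpha n)$ other windows, and each has $O(n^{r-1})$ bad events involving $v$. So these events also have total probability $O(\alpha)$. By Lemma~\ref{LLL} some assignment avoids all bad events, and it is a Hamiltonian cycle.
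\end{proof}

\subsection{The Gate Lemma}
In this subsection the type is I or II.

\begin{defin}
A set $S$ of one to three vertices is a \emph{gate} if, for every set $U\subseteq V\setminus S$ with $|U|\le7$, some bridge avoids $U$. An edge is \emph{crossing} if it can be written as $pqr$, where $p\in X$, the pair $pq$ is $X$-large, the pair $qr$ is $Y$-large, and $r$ is tame.
\end{defin}

\begin{lemma}[Gate Lemma]\label{gate}
Suppose that $H$ has no Hamiltonian cycle.
\begin{enumerate}[label=\upshape(\alph*)]
\item Any two gates intersect.
\item Every crossing edge is a gate.
\item If $\{v\}$ is not a gate, then there is $R\subseteq X$ such that all but at most $3\eta^2n^2$ edges of $H(v)$ either lie inside $R$, or avoid $R$ and meet $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be disjoint gates. As $S$ is a gate, some bridge avoids $S'$. As $S'$ is a gate, some bridge avoids the first one. This contradicts Lemma~\ref{compl}(a) and proves (a).

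For (b), use Claim~\ref{ext}(b) to extend $pqr$ by a good $XX$-pair beyond $p$. Beyond $r$, extend it by a good $YY$-pair if $r\in X$, and by a good $XY$-pair if $r\in Y$. The new vertices can be chosen outside any seven given ones.

For (c), fix a set $U$ of at most seven vertices that meets every bridge and does not contain $v$. Let $L$ be the graph of good edges of $H(v)$ that avoid $U$. Let $R$ be the set of vertices lying in at least $\eta^2n$ edges of $L$ inside $X$. Let $B$ be the set of vertices lying in at least $\eta^2n$ edges of $L$ that meet $Y$. No edge $bc\in L$ has $b\in R$ and $c\in B$, since it would extend to a bridge $abvcd$ avoiding $U$.

All but at most $\eta^2n^2$ edges of $L$ inside $X$ lie inside $R$. All but at most $\eta^2n^2$ edges of $L$ that meet $Y$ lie inside $B$, and hence avoid $R$. Finally, at most $2\alpha n^2+7n$ edges of $H(v)$ are not in $L$.
\end{proof}

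\section{Proof of Theorem~\ref{main}}\label{final}

The lower bound was proved in the introduction. Put $m=\lfloor(n+1)/3\rfloor$, so that $n\in\{3m-1,3m,3m+1\}$, and let
\[
D=g(n-1)+n-1=\binom m2+\binom{n-2-m}2+n-1=\binom{n-1}2-m(n-2-m)+1 .
\]
Suppose that $\delta(H)\ge D$ and that $H$ has no Hamiltonian cycle. As $D=5n^2/18-O(n)$, Lemma~\ref{stab} provides an $\eps$-extremal partition. Let $(X,Y)$ be the partition given by Lemma~\ref{clean}. We reach a contradiction in each of the three types.

\subsection{Type I}
Put $t=3|X|-n$, so that $t\le\alpha n$. We have $t\ge1$, as otherwise Lemma~\ref{compl}(b) applies to the empty family.

A \emph{shortcut} is an edge $xyx'$ with $x,x'\in X$ and $y\in Y$ such that both $xy$ and $x'y$ are $Y$-large. By Claim~\ref{ext}(b), it extends by a good $YY$-pair at each end to a piece of weight $-1$, and $t$ disjoint shortcuts extend to $t$ disjoint pieces. So Lemma~\ref{compl}(b) shows that
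\begin{equation}\label{nomatch}
\text{there are no $t$ disjoint shortcuts.}
\end{equation}
Moreover,
\begin{equation}\label{few}
\text{a vertex $v$ lies in $O(\eta n^2)$ shortcuts, unless $v\in Y$ and $\{v\}$ is a gate.}
\end{equation}
For $v\in X$ this is Lemma~\ref{clean}(b). For $v\in Y$, take $R$ from Lemma~\ref{gate}(c). At most $300\eta^2n$ vertices of $R$ form a $Y$-large pair with $v$, and at most $3\eta^2n^2$ edges of $H(v)$ inside $X$ are not contained in $R$. This proves \eqref{few}.

Write $|X|=m+1+j$ and
\[
\sigma=D-\binom{|X|-1}2-\binom{|Y|}2 .
\]
For $j=0$ we have $\sigma=|X|$ and $t\in\{2,3,4\}$. Increasing $|X|$ by one increases $t$ by $3$ and $\sigma$ by $|Y|-|X|$. So either $j=-1$, $n=3m-1$, $t=1$, and $\sigma=2$, or else
\begin{equation}\label{sigma}
j\ge0,\qquad2\le t\le3j+4,\qquad\sigma\ge|X|+jn/4 .
\end{equation}

For $x\in X$ let $\mu(x)$ be the number of missing triples containing $x$, and put $M=\sum_{x\in X}\mu(x)$. Then $x$ lies in at least $\sigma+\mu(x)$ edges of the kind $XXY$. Let $Z$ be the graph of $XY$-pairs that are not $Y$-large, and let $z(x)$ be the degree of $x$ in $Z$. By Claim~\ref{ext}(a) we have $z(x)=O(\sqrt\eta\,n)$, and hence
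\begin{equation}\label{mu}
\mu(x)\ge z(x)\Bigl(|Y|-1-\frac n{100}\Bigr)-\binom{z(x)}2\ge0.65\,n\,z(x).
\end{equation}
Let $u(x)$ count the pairs $(y,x')\in Y\times X$ for which $xyx'\in H$ and $xy$ is $Y$-large. At most $z(x)|X|\le0.6\mu(x)$ of the $XXY$-edges at $x$ are not counted, so
\begin{equation}\label{u}
u(x)\ge\sigma+0.4\mu(x).
\end{equation}

The triples $(x,y,x')$ counted by $\sum_xu(x)$ are of three sorts.
\begin{itemize}
\item The pair $x'y$ is $Y$-large. These number $2q$, where $q$ is the number of shortcuts.
\item The pair $x'y$ is in $Z$ and is not $X$-large. By \eqref{mu} these number at most $|Z|n/100\le M/65$.
\item The pair $x'y$ is in $Z$ and is $X$-large. Then $x'yx$ is a crossing edge. Let $q^*$ be the number of these.
\end{itemize}
The edges of the last sort pairwise intersect, by Lemma~\ref{gate}. A vertex of $X$ lies in at most $2\eta n^2$ of them. A vertex of $Y$ lies in at most $|X|^2/4$ of them, because each contains exactly one of its $Z$-neighbours. Claim~\ref{inter} now gives $q^*\le n^2/35$. Summing \eqref{u}, we obtain
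\begin{equation}\label{count}
2q\ge\sigma|X|+\frac M3-\frac{n^2}{35}.
\end{equation}

Suppose first that $t=1$. Then $q=0$ by \eqref{nomatch}, so every pair $(y,x')$ counted by any $u(x)$ belongs to $Z$. As $u(x)\ge\sigma=2$, the graph $Z$ is not empty. Take $x$ with $z(x)\ge1$. By \eqref{mu} and \eqref{u} we get $|Z|\ge u(x)\ge0.26n$, and so $M\ge0.65n|Z|\ge0.16n^2$. Now \eqref{count} gives $q>0$, a contradiction.

Hence \eqref{sigma} holds, and \eqref{count} yields $2q\ge(j+1)n^2/15$. If no vertex of $Y$ formed a gate, then \eqref{nomatch} and \eqref{few} would give $q=O((j+1)\eta n^2)$. So there is $w\in Y$ such that $\{w\}$ is a gate. By Lemma~\ref{gate}, every crossing edge contains $w$, and no other vertex forms a gate.

We now repeat the count without $w$. Let $u'(x)$ count those pairs $(y,x')$ as above that have $y\ne w$, and let $q'$ be the number of shortcuts avoiding $w$. By \eqref{sigma} and \eqref{u},
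\begin{equation}\label{uprime}
u'(x)\ge u(x)-(|X|-1)\ge1+jn/4+0.4\mu(x).
\end{equation}
The third sort no longer occurs, so $2q'\ge jn|X|/4+M/3$. On the other hand, $q'=O((j+1)\eta n^2)$ by \eqref{nomatch} and \eqref{few}. It follows that $j=0$ and $M=O(\eta n^2)$.

Every missing triple meets $X$, so all vertices are tame. Furthermore, some $x\in X$ has $\mu(x)=O(\eta n)$, and then every pair $xx'$ with $x'\in X$ is $X$-large. By \eqref{uprime} there is an edge $x'xy$ with $x'\in X$, $y\in Y\setminus\{w\}$, and $xy$ being $Y$-large. This edge is crossing and avoids $w$, a contradiction.

\subsection{Type II}
We first show that every vertex that does not form a gate is tame. Only vertices $y\in Y$ need to be considered. Take $R$ from Lemma~\ref{gate}(c) and write $|R|=\rho n$. Counting the edges of $H(y)$ gives
\[
\frac59\le\rho^2+(1-\rho)^2-\Bigl(\frac23-\rho\Bigr)^2+O(\eta^2)=\frac59-\rho\Bigl(\frac23-\rho\Bigr)+O(\eta^2).
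\]
So $\rho=O(\eta^2)$ or $\rho=2/3-O(\eta^2)$. In the second case $H(y)$ has only $O(\eta^2n^2)$ edges between $X$ and $Y$, contrary to Lemma~\ref{clean}(a). In the first case $H(y)$ has only $O(\eta^2n^2)$ edges inside $X$. By the minimum degree it then contains all but $O(\eta^2n^2)$ of the other pairs, so $y$ is tame.

\begin{claim}\label{reduce}
There are an induced subgraph $G$ of $H$ on $N\ge n-1$ vertices, a set $W$ of at most twelve vertices, and an integer $c\ge0$ with the following properties. All vertices of $G$ are tame, every vertex of $G$ outside $W$ lies in at most $c$ crossing edges of $G$, and
\begin{equation}\label{degG}
\delta(G)>g(N)+c+\binom{|W|}2 .
\end{equation}
\end{claim}

Here, as below, the words tame, large, and crossing keep their meaning in $H$.

\begin{proof}
Suppose that there is a vertex $w$ such that all other vertices are tame and all crossing edges contain $w$. Then take $G=H-w$, $W=\emptyset$, and $c=0$. We have $\delta(G)\ge D-(n-2)=g(n-1)+1$, as required.

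If some vertex forms a gate, then it can serve as $w$, by Lemma~\ref{gate} and the previous paragraph on tame vertices. So in the remaining case all vertices are tame, and the crossing edges form a nonempty intersecting family with no common vertex. Take $G=H$ and $c=9$, and let $W$ be the union of the pairs from Claim~\ref{inter}. Since $g(n)\le g(n-1)+2n/3+O(1)$, we have $D\ge g(n)+n/4$, which gives \eqref{degG}.
\end{proof}

From now on $X$ and $Y$ are restricted to $V(G)$. Put $b=\lceil N/3\rceil$ and $k=N-b$, and let $\Gamma$ be the graph of $X$-large pairs inside $X$.

\begin{claim}\label{red}
Every $x\in X\setminus W$ has degree at least $k$ in $\Gamma$.
\end{claim}

\begin{proof}
Split $V(G)\setminus\{x\}$ into three sets. Let $R$ be the neighbourhood of $x$ in $\Gamma$, let $B$ consist of the other vertices that form a $Y$-large pair with $x$, and let $Z$ be the rest. By Claim~\ref{ext}(a) we have $|R|>N/2$ and $|B|\ge0.3n$. Every edge $pxr$ with $p\in R$ and $r\in B$ is crossing.

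For $z\in Z$, the pair $xz$ lies in fewer than $n/10$ edges that are not crossing. Indeed, it has fewer than $n/100$ neighbours in $Y$. If $z\in X$, it also has fewer than $n/100$ neighbours in $X$. If $z\in Y$, then by Claim~\ref{ext}(a), for all but $O(\sqrt\eta\,n)$ vertices $x'\in X$ the pair $xx'$ is $X$-large and the pair $x'z$ is $Y$-large. For these $x'$, an edge $xx'z$ is crossing. Therefore
\[
\deg_G(x)\le c+\binom{|R|}2+\binom{|B|}2+|Z||B|\le c+\binom{|R|}2+\binom{N-1-|R|}2 .
\]
The right-hand side increases with $|R|$ for $|R|>N/2$, and it equals $c+g(N)$ at $|R|=k-1$. So \eqref{degG} forces $|R|\ge k$.
\end{proof}

In particular $|X|\ge k+1$. Counting the edges of $\Gamma$ at $k+1-|W|$ vertices outside $W$, one vertex after another, we get
\[
|\Gamma|\ge k+(k-1)+\dots+|W|=\binom{k+1}2-\binom{|W|}2 .
\]
Now fix $y\in Y\setminus W$, and let $Z_y$ be the set of $x\in X$ for which $xy$ is not $Y$-large. If $xx'\in\Gamma$ is an edge of $G(y)$ not contained in $Z_y$, then $xx'y$ is crossing. So $G(y)$ contains at most $c+\binom{|Z_y|}2$ edges of $\Gamma$. It also lacks at least $0.3n|Z_y|$ pairs between $Z_y$ and $Y\setminus\{y\}$, and this is at least $\binom{|Z_y|}2$ by Claim~\ref{ext}(a). Hence
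\[
\deg_G(y)\le\binom{N-1}2-|\Gamma|+c\le\binom{N-1}2-\binom{k+1}2+\binom{|W|}2+c .
\]
From $3b\le N+2$ we get $2b\le k+2$, and so $b(k-1)<\binom{k+1}2$. By \eqref{g} this means that $\binom{N-1}2-\binom{k+1}2<g(N)$. Thus the degree of $y$ contradicts \eqref{degG}.

\subsection{Type III}
Put $t=n-3|X|$, so that $t\le\alpha n$. We have $t\ge1$, as otherwise Lemma~\ref{compl}(c) applies to the empty family. Let
\[
\sigma=D-\binom{n-1}2+\binom{|Y|-1}2=\binom{|Y|-1}2-m(n-2-m)+1 .
\]
For $t=1,2,3$ the pair $(n,|Y|)$ is $(3m+1,2m+1)$, $(3m-1,2m)$, $(3m,2m+1)$, respectively, and $\sigma$ is $1$, $2$, $m+1$. Increasing $t$ by $3$ increases $\sigma$ by $|Y|-1$. So $\sigma\ge tn/10$ whenever $t\ge3$.

Let $Z$ be the graph of $YY$-pairs that are not $X$-large, and let $z(y)$ be the degree of $y$ in $Z$. By Claim~\ref{ext}(a), all these degrees are $O(\sqrt\eta\,n)$. Every $y\in Y$ lies in at least $0.3nz(y)$ missing triples, and hence in at least $\sigma+0.3nz(y)$ edges inside $Y$. Call an edge inside $Y$ \emph{usable} if at most one of its pairs is in $Z$. An edge at $y$ that is not usable contains a pair $yy'\in Z$ and a second pair of $Z$ meeting it. There are only $O(\sqrt\eta\,n)z(y)$ such edges. Thus
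\begin{equation}\label{usable}
\text{every $y\in Y$ lies in at least $\sigma+nz(y)/4$ usable edges.}
\end{equation}

By Claim~\ref{ext}(b), a path inside $Y$ with $X$-large endpairs extends by a good $XY$-pair at each end, and its weight does not change. So a usable edge extends to a piece of weight $1$, and by Lemma~\ref{compl}(c) there are no $t$ disjoint usable edges. For $t=1$ this contradicts \eqref{usable}. For $t\ge3$ it leaves at most $3t\cdot2\eta n^2$ usable edges, by Lemma~\ref{clean}(c), whereas \eqref{usable} gives at least $tn|Y|/30$.

It remains to consider $t=2$. Here any two usable edges intersect. Moreover, no path $y_1y_2y_3y_4$ inside $Y$ has $X$-large endpairs, since it would extend to a piece of weight~$2$. As the degrees in $Z$ are $O(\sqrt\eta\,n)$, it follows that every pair $y_2y_3$ inside $Y$ has fewer than $n/100$ neighbours in $Y$.

Suppose that $yy'\in Z$. By \eqref{usable}, each of $y$ and $y'$ lies in at least $n/4$ usable edges. So some usable edge $e$ contains $y$ and avoids $y'$. Fewer than $3n/100$ usable edges at $y'$ meet $e$, so one of them is disjoint from $e$, which is impossible.

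Hence $Z$ is empty, and any two edges inside $Y$ share exactly one vertex. If these edges have a common vertex, then every other vertex lies in at most one of them. If they do not, then by Claim~\ref{inter} there are at most nine of them. In both cases some vertex of $Y$ lies in fewer than $\sigma=2$ edges inside $Y$, contrary to \eqref{usable}. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
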